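\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\X}{\mathcal X}
\newcommand{\PX}{\mathcal P(\X)}
\newcommand{\CX}{\mathcal C(\X)}
\newcommand{\Hc}{\mathcal H_c}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\OT}{\mathrm{OT}}
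\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ip}[1]{\langle #1\rangle_{\Hc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Gradient Flows of Convex Energies and of the Entropy\\ in the Geometry of Sinkhorn Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardion and Lavenant proved that potential energies have well-posed gradient flows in the geometry that Sinkhorn divergences induce on the probability measures over a compact space. They left open whether other energies, such as the entropy, admit a flow, and whether the Sinkhorn-JKO scheme converges when the base space is infinite. We answer both questions positively, with no additional assumption on the space or the cost. For every lower semi-continuous energy which is convex, or semi-convex, along mixtures, the scheme converges up to extraction to a gradient flow satisfying the energy dissipation equality. In the convex case the energy gap is $o(1/t)$. The flow is unique and stable under a further condition, which covers potential energies, the entropy, power-law energies and McKean--Vlasov free energies. Finally, the flow of the relative entropy is an exponential contraction, at a rate independent of the reference measure which we determine sharply.
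\end{abstract}

\section{Introduction}

A gradient flow is specified by an energy and by a geometry, the latter deciding which direction of descent is the steepest. On the space $\PX$ of probability measures the best known geometry is that of optimal transport, where the relative entropy generates the Fokker--Planck equation \cite{JKO}. One strength of that theory is that a single construction, the minimizing movement scheme, handles potential, internal and interaction energies \cite{AGS}. We develop a theory for these three types of energies in the geometry which Lavenant, Luckhardt, Mordant, Schmitzer and Tamanini \cite{RGSD} derived from entropic optimal transport.

\paragraph{The Sinkhorn divergence and its JKO scheme}
Given a cost $c$ on a compact space $\X$ and $\eps>0$, let $\OT_\eps(\mu,\nu)$ be the minimum of $\int c\,\dd\pi+\eps\KL(\pi|\mu\otimes\nu)$ over the couplings $\pi$ of $\mu$ and $\nu$. The Sinkhorn divergence \cite{GPC,Feydy} is
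\[
S_\eps(\mu,\nu)=\OT_\eps(\mu,\nu)-\tfrac12\OT_\eps(\mu,\mu)-\tfrac12\OT_\eps(\nu,\nu).
\]
Its second-order expansion on the diagonal gives a metric tensor $\mathbf g_\mu$, and hence a geodesic distance $\mathsf d_S$ \cite{RGSD}. For an energy $E$ and a time step $\tau>0$, Hardion and Lavenant \cite{HL} introduced the scheme
\begin{equation}\label{eq:SJKO}\tag{SJKO}
\mu^\tau_0=\bar\mu_0,\qquad \mu^\tau_{k+1}\in\argmin_{\mu\in\PX}\;E(\mu)+\frac1{2\tau}S_\eps(\mu,\mu^\tau_k),
\end{equation}
in which $\eps$ stays fixed as $\tau\to0$.

\paragraph{The case of potential energies}
The main theorem of that paper \cite[Theorem 4.2]{HL} concerns $E(\mu)=\int V\dd\mu$ with $V$ continuous. It states that the formal limit of \eqref{eq:SJKO} has a unique solution, which satisfies the energy dissipation equality and is non-expansive after an embedding $\mu\mapsto b$ into a Hilbert space. The energy is shown to tend to its minimum, without a rate, and the measure to converge when $V$ has a single minimizer.

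The proof uses that the equation for $b$ is linear and skew-symmetric, up to a constraint. This structure disappears for other energies, while the equation still requires the inversion of a smoothing operator. Existence and long term behavior for the entropy and for internal energies were therefore left open \cite[Remark 2.3 and Section 9]{HL}. So was the convergence of \eqref{eq:SJKO}, which was established only for potential energies on a finite set \cite[Theorem 7.1 and Remark 7.8]{HL}.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
We extend the main theorem of \cite{HL} to nonlinear energies, make its long term statement quantitative, and obtain the flow as the limit of \eqref{eq:SJKO} on every compact space (Theorem~\ref{thm:main}). For the relative entropy, non-expansiveness improves to an exponential contraction with a sharp rate (Theorem~\ref{thm:entropy}).
\end{minipage}}
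\end{center}

\paragraph{Contributions and outline}
Section~\ref{sec:prelim} collects the known facts that we use, and Section~\ref{sec:main} states the results. The proofs rest on three observations.

The first, in Section~\ref{sec:structure}, is that the Schr\"odinger system can be linearized in the variable $b$ uniformly over $\PX$ (Proposition~\ref{prop:lin}). We compare the systems of two measures directly, without differentiating along a curve that joins them. This avoids the mismatch of tangent spaces identified in \cite[Remark 7.8]{HL}.

The second is that the distance between two flows evolves through two auxiliary measures, obtained by multiplying each flow by a density close to $1$. Stability then follows once the energy is semi-concave under such reweightings. These two facts lead to the main theorem in Section~\ref{sec:proofs}.

The third is that the difference of the auxiliary measures is proportional to a Wronskian, which is constant along the great circle joining the two flows. In Section~\ref{sec:entropy} this turns a spectral gap into a global contraction for the entropy, with no loss in the constant.

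\subsection{Related work}

The closest work is \cite{HL}. We take from it the scheme, the form of the limit equation, and the idea of comparing two flows in the flat geometry of the Hilbert space. Our identity \eqref{eq:two} is the nonlinear version of its skew-symmetry computation. We do not use its existence result, and we know of no later existence or convergence theorem for these flows.

Lavenant, Luckhardt and Schmitzer \cite{LLS} prove that chains of Sinkhorn divergences $\Gamma$-converge to the action defining $\mathsf d_S$. They obtain $S_\eps\ge\mathsf d_S^2+o(\mathsf d_S^2)$, whereas their upper bound has a remainder in a stronger, Wasserstein, distance. Our linearization gives an expansion with remainder $o(\mathsf d_S^2)$ on both sides (Corollary~\ref{cor:S}). Navas \cite{Navas} and Saidi, Gunsilius and Mena \cite{SGM} construct the Levi-Civita connection for kernels of Sobolev type. The former also expresses the inverse of the metric through the operator $K_\mu^{-1}-K_\mu$, whose spectrum governs Theorem~\ref{thm:entropy}. The limit $\eps\to0$ of the metric is studied in \cite{MX} for finitely supported measures.

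Schemes built on general costs are treated in \cite{ASS}, under curvature and convexity conditions which we do not use. The JKO scheme built on $\OT_\eps$ \cite{Peyre,CDPS,BHS,BC} is a different object, as it needs $\eps$ to vanish with $\tau$. So is the Wasserstein gradient flow in which $S_\eps$ is the energy \cite{CCL,HLac}.

\subsection{Notations and setting}

Measures carry the weak-$*$ topology, and $\CX$ the supremum norm. We write $\pair{\sigma,\phi}=\int\phi\,\dd\sigma$, $\|\sigma\|_{\TV}=|\sigma|(\X)$ and $\osc\phi=\max\phi-\min\phi$. For $\mu,\nu\in\PX$ we have $|\pair{\nu-\mu,\phi}|\le\osc\phi$, and $\|\phi\|_\infty\le\osc\phi$ when $\pair{\mu,\phi}=0$.

\begin{assumptions}[in force in all sections]
The space $\X$ is compact, metric, and has at least two points, and $\eps>0$. The cost $c\ge0$ is continuous and symmetric, and $k_c=\exp(-c/\eps)$ is positive definite and universal. The energy $E:\PX\to(-\infty,+\infty]$ is lower semi-continuous and not identically $+\infty$.
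\end{assumptions}

\noindent The conditions on $c$ are those of \cite{HL}, and allow $c(x,y)=|x-y|^2$ on a compact subset of $\R^n$. By compactness $E$ attains its minimum. Our constants are expressed with
\[
\kappa=\exp(-\|c\|_\infty/\eps)\in(0,1),\qquad q=\frac{1-\kappa}{1+\kappa},
\]
so that $\kappa\le k_c\le1$ and $1-q\ge\kappa$.

\section{Preliminaries on the Sinkhorn geometry}\label{sec:prelim}

\paragraph{The reproducing kernel Hilbert space}
Let $\Hc\subset\CX$ be the reproducing kernel Hilbert space of $k_c$. Universality means that it is dense in $\CX$. \emph{A norm without subscript is always the norm of $\Hc$.} For a signed measure $\sigma$, the function $H_c[\sigma]=\int k_c(\cdot,y)\,\dd\sigma(y)$ lies in $\Hc$, and $\ip{H_c[\sigma],v}=\pair{\sigma,v}$ for $v\in\Hc$. The map $H_c$ sends weak-$*$ convergent sequences to norm convergent ones \cite[Lemma B.2]{RGSD}.

The reproducing property gives $\|v\|_\infty\le\|v\|$ and $|v(x)-v(y)|\le\|v\|\,\|k_c(x,\cdot)-k_c(y,\cdot)\|$. By the Arzel\`a--Ascoli theorem, the closure $\mathcal U$ in $\CX$ of the unit ball of $\Hc$ is compact.

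\paragraph{Schr\"odinger potentials}
We refer to \cite{Feydy} and \cite[Section 2]{HL} for the following facts. For $\mu,\nu\in\PX$ the Schr\"odinger system
\begin{equation}\label{eq:schr}
e^{-f/\eps}=H_c[e^{g/\eps}\nu],\qquad e^{-g/\eps}=H_c[e^{f/\eps}\mu]
\end{equation}
has a continuous solution $(f_{\mu,\nu},g_{\mu,\nu})$, unique up to adding opposite constants, and $\OT_\eps(\mu,\nu)=\pair{\mu,f_{\mu,\nu}}+\pair{\nu,g_{\mu,\nu}}$. When $\mu=\nu$, the solution with equal components is written $(f_\mu,f_\mu)$. The function $S_\eps$ is continuous, and for $\mu'\in\PX$
\begin{equation}\label{eq:gradS}
\frac{\dd}{\dd s}\Big|_{s=0^+}S_\eps(\mu+s(\mu'-\mu),\nu)=\pair{\mu'-\mu,f_{\mu,\nu}-f_\mu}.
\end{equation}

\paragraph{The change of variables and the metric}
To $\mu\in\PX$ we attach the function $b=B(\mu)=e^{-f_\mu/\eps}$ and the measure $a=\mu/b$, so that
\[
\mu=b\,a,\qquad b=H_c[a].
\]
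Indices are passed on: $\mu_t$ corresponds to $(a_t,b_t)$, and so on. The pair attached to a measure called $\nu$ is written $(a',b')$. We also set
\[
H_\mu[\sigma]=\frac{H_c[\sigma/b]}{b},\qquad K_\mu\phi=\frac{H_c[\phi a]}{b}.
\]
The operator $K_\mu$ is a Markov operator which preserves the $\mu$-mean.

\begin{theorem}[{\cite[Theorems 4.8, 4.12 and 5.2, Lemma 4.13, Proposition 4.15]{RGSD}}]\label{thm:RGSD}\leavevmode
\begin{enumerate}
\item The map $B$ is a homeomorphism from $\PX$ onto the compact subset $\mathcal B$ of $\Hc$ made of the unit vectors $H_c[a]$ with $a\ge0$. Its inverse is $H_c[a]\mapsto H_c[a]\,a$.
\item The distances $\mathsf d_S(\mu,\nu)$ and $\|B(\mu)-B(\nu)\|$ are bi-Lipschitz equivalent. Hence $(\mu_t)$ is in $\mathrm{AC}^2_{\rm loc}$ for $\mathsf d_S$ if and only if $(b_t)$ is in the Sobolev space $H^1_{\rm loc}$ of $\Hc$-valued curves.
\item At a time where $(b_t)$ is differentiable, $(\mu_t)$ has a derivative $\dot\mu_t$ in the dual of $b_t^{-1}\Hc$, a space to which $H_{\mu_t}$ extends. Omitting the index $t$,
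\begin{gather}
(\id-K_\mu^2)^{-1}H_\mu[\dot\mu]=(\id-K_\mu)^{-1}[\dot b/b]\quad\text{in }\CX/\R,\label{eq:mub}\\
\mathbf g_\mu(\dot\mu,\dot\mu)=\frac\eps2\Big(\|\dot b\|^2+2\pair{a,\dot b\,(\id-K_\mu)^{-1}[\dot b/b]}\Big)\ge\frac\eps2\|\dot b\|^2.\label{eq:g}
\end{gather}
\end{enumerate}
\end{theorem}

We also need the following bound of S\'ejourn\'e et al., recalled in \cite[Lemma 7.6]{HL}:
\begin{equation}\label{eq:coer}
S_\eps(\mu,\nu)\ge\tfrac\eps2\|B(\mu)-B(\nu)\|^2 .
\end{equation}
As $b\le\|b\|=1$, we have $a\ge\mu$ and then $b=H_c[a]\ge\kappa$. Moreover $k_c\cdot(a\otimes a)$ is a probability measure whose two marginals are $\mu$. This gives
\begin{equation}\label{eq:bounds}
\kappa\le b\le1,\qquad \mu\le a\le\mu/\kappa,\qquad\|H_c[\phi a]\|\le\|\phi\|_\infty .
\end{equation}
By Theorem~\ref{thm:RGSD}(a), the maps $(\mu,\phi)\mapsto H_c[\phi a]\in\Hc$ and $(\mu,\phi)\mapsto K_\mu\phi\in\CX$ are continuous on $\PX\times\CX$.

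\paragraph{Contraction of the oscillation}
The next lemma is the classical inequality of Birkhoff and Hopf \cite{Birkhoff,Hopf}. Versions for $K_\mu$ with larger constants appear in \cite{RGSD,Navas}. We give the proof because the exact constant matters in Theorem~\ref{thm:entropy}.

\begin{lemma}\label{lem:hopf}
For $\mu\in\PX$ and $\phi\in\CX$,
\[
\osc K_\mu\phi\le q\osc\phi,\quad\ \osc\log K_\mu e^\phi\le q\osc\phi,\quad\ \osc\phi\le\kappa^{-1}\osc(\phi\pm K_\mu\phi).
\]
On the functions of $L^2(\mu)$ with mean zero, $K_\mu$ is self-adjoint with spectrum in $[0,q]$.
\end{lemma}

\begin{proof}
For a non-zero measure $\sigma\ge0$, let $P_x$ be the probability measure proportional to $k_c(x,\cdot)\sigma$. Let $A$ be a Borel set. If $\sigma(A)\sigma(A^c)=0$, then $P_x(A)$ does not depend on $x$. Otherwise $P_x(A)/P_x(A^c)\in[\kappa u,u/\kappa]$ with $u=\sigma(A)/\sigma(A^c)$, so that
\[
P_x(A)-P_y(A)\le\frac u{\kappa+u}-\frac{\kappa u}{1+\kappa u}=\frac{u(1-\kappa^2)}{(\kappa+u)(1+\kappa u)}\le\frac{1-\kappa^2}{(1+\kappa)^2}=q .
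\]
Therefore $\osc(H_c[\phi\sigma]/H_c[\sigma])\le q\osc\phi$. The choice $\sigma=a$ gives the first inequality, which implies the third. For $\sigma=e^{s\phi}a$ the quotient is $\partial_s\log K_\mu e^{s\phi}$, and integrating over $s\in[0,1]$ gives the second.

On $L^2(\mu)$ the operator $K_\mu$ has a continuous positive definite kernel, so it is compact, self-adjoint and non-negative. An eigenfunction with mean zero and positive eigenvalue has a continuous non-constant representative that solves the eigenvalue equation on all of $\X$. The first inequality bounds its eigenvalue by $q$.
\end{proof}

\section{Main results on the Sinkhorn gradient flow}\label{sec:main}

If $E(\mu)<\infty$, let $\partial E(\mu)$ be the set of $\xi\in\CX$ such that
\begin{equation}\label{eq:subdiff}
\liminf_{s\downarrow0}\frac{E(\mu+s(\nu-\mu))-E(\mu)}s\ge\pair{\nu-\mu,\xi}\qquad\text{for all }\nu\in\PX.
\end{equation}
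If $E(\mu)=+\infty$, let $\partial E(\mu)=\emptyset$. These sets are invariant under the addition of constants.

\begin{definition}[Sinkhorn gradient flow]\label{def:flow}
A \emph{Sinkhorn gradient flow} of $E$ is a curve $(\mu_t)_{t\ge0}$ in $\mathrm{AC}^2_{\rm loc}([0,\infty);(\PX,\mathsf d_S))$ such that, for a.e.\ $t$,
\[
\frac\eps2(\id-K_{\mu_t}^2)^{-1}H_{\mu_t}[\dot\mu_t]+\partial E(\mu_t)\ni0\qquad\text{in }\CX/\R .
\]
\end{definition}

\noindent When $E(\mu)=\pair{\mu,V}$ with $V\in\CX$, the elements of $\partial E(\mu)$ are, up to constants, the functions $V+p$ with $p\le0$ and $p=0$ on $\supp\mu$. We then recover exactly \cite[Definition 4.1]{HL}.

\begin{definition}[Conditions on the energy]\leavevmode
\begin{itemize}
\item[\textup{(C)}] \emph{Semi-convexity along mixtures.} There is $\lambda\ge0$ such that for all $\mu,\nu\in\PX$ and $s\in(0,1)$,
\[
E((1-s)\mu+s\nu)\le(1-s)E(\mu)+sE(\nu)+\lambda s(1-s)\|B(\mu)-B(\nu)\|^2 .
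\]
\item[\textup{(R)}] \emph{Semi-concavity under reweighting.} For each $M\in\R$ there is $\Lambda_M\ge0$ with the following property. If $E(\mu)\le M$, $h\in\CX$ and $\pair{\mu,h}=0$, then
\[
s\mapsto E((1+sh)\mu)-\Lambda_Ms^2\|h\|_\infty^2
\]
is finite and concave on the interval $I_h=\{s\in\R:\kappa\le1+sh\le\kappa^{-2}\text{ on }\X\}$.
\end{itemize}
\end{definition}

\noindent ``Convex'' will always mean (C) with $\lambda=0$, that is, convex for the linear structure of measures. No convexity along geodesics is assumed.

\begin{theorem}[Main results on the Sinkhorn gradient flow]\label{thm:main}
Assume \textup{(C)} and let $E(\bar\mu_0)<\infty$. Then $E$ has a Sinkhorn gradient flow starting at $\bar\mu_0$, and the following holds.
\begin{enumerate}
\item \emph{Convergence of the scheme.} For any choice of minimizers in \eqref{eq:SJKO}, every sequence of time steps tending to $0$ has a subsequence along which $t\mapsto\mu^\tau_{\lceil t/\tau\rceil}$ converges to a flow starting at $\bar\mu_0$. The convergence holds for $\mathsf d_S$, locally uniformly on $[0,\infty)$.
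\item \emph{Energy dissipation.} Along every flow, $t\mapsto E(\mu_t)$ is absolutely continuous on $[0,\infty)$, and $\frac{\dd}{\dd t}E(\mu_t)=-\mathbf g_{\mu_t}(\dot\mu_t,\dot\mu_t)$ for a.e.\ $t$.
\item \emph{Long term behavior.} Every accumulation point $\mu_\infty$ of a flow as $t\to\infty$ satisfies $0\in\partial E(\mu_\infty)$. If $E$ is convex, the gap $\Delta(t)=E(\mu_t)-\min E$ satisfies
\[
\Delta(t)\le\frac{2\eps}{\kappa^4t}\qquad\text{and}\qquad\lim_{t\to\infty}t\,\Delta(t)=0 .
\]
If in addition $E-\min E\ge\alpha D^2$ for some $\alpha>0$, where $D(\mu)$ is the distance in $\Hc$ from $B(\mu)$ to $B(\argmin E)$, then $\Delta(t)\le\Delta(0)\exp(-\frac{2\alpha\kappa^6}{25\eps}t)$.
\item \emph{Uniqueness and stability.} Assume also \textup{(R)}. For two flows with initial energies at most $M$, the function
\[
t\mapsto e^{-\gamma t}\|B(\mu^1_t)-B(\mu^2_t)\|,\qquad\gamma=\frac4\eps\Big(\frac{\Lambda_M}{\kappa^4}+\frac{4\lambda}{\kappa^6}\Big),
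\]
is non-increasing. In particular the flow starting at $\bar\mu_0$ is unique, and no extraction is needed in \textup{(a)}.
\end{enumerate}
\end{theorem}

Parts (a)--(c) apply to \emph{every} convex energy, including transport costs to a fixed measure and energies with a hard bound on the density. The next proposition, proved in Appendix~\ref{app}, gives energies to which the whole theorem applies.

\begin{proposition}\label{prop:examples}
Let $\m\in\PX$ be arbitrary. Conditions \textup{(C)} and \textup{(R)} hold for the following energies, and for all their finite sums which are not identically $+\infty$.
\begin{enumerate}
\item $\pair{\mu,V}$, for $V:\X\to(-\infty,+\infty]$ lower semi-continuous and not identically $+\infty$. Here $\lambda=\Lambda_M=0$.
\item $\int U(\frac{\dd\mu}{\dd\m})\,\dd\m$, set to $+\infty$ unless $\mu\ll\m$. Here $U:[0,\infty)\to[0,\infty)$ is continuous, convex, superlinear, of class $C^2$ on $(0,\infty)$, and $U(2\rho)+\rho^2U''(\rho)\le C(1+U(\rho))$ for some constant $C$. This includes $\KL(\mu|\m)$ and $U(\rho)=\rho^p$ for $p>1$.
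\item $\iint W\dd\mu\,\dd\mu$, for $W$ continuous and symmetric, whenever this energy is convex.
\item $\KL(\mu|\m)+\iint W\dd\mu\,\dd\mu$, for every continuous symmetric $W$.
\end{enumerate}
\end{proposition}

Since $\gamma=0$ for potential energies, Theorem~\ref{thm:main} contains \cite[Theorem 4.2]{HL}, and it removes the finiteness of $\X$ from the convergence of the scheme. It also says more about the long term behavior in that case.

\begin{corollary}\label{cor:pot}
Let $E(\mu)=\pair{\mu,V}$ with $V$ as in Proposition~\ref{prop:examples}(a). Every flow converges as $t\to\infty$ to a measure concentrated on $\argmin V$, whether or not this set is a singleton. If $V\ge V(x^\star)+\alpha\,c(x^\star,\cdot)$ for some $\alpha>0$ and $x^\star\in\argmin V$, then $\Delta(t)\le\Delta(0)e^{-\alpha\kappa^6t/25}$.
\end{corollary}

\begin{proof}
We use the standard argument for contraction semigroups \cite{Bruck}. An accumulation point $\mu_\infty$ exists by compactness. By Theorem~\ref{thm:main}(c) it is a minimizer, and the constant curve $\mu_\infty$ is a flow. By (d), $\|b_t-B(\mu_\infty)\|$ is non-increasing, so it tends to $0$.

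The growth condition forces $c(x^\star,x^\star)=0$, so that $B(\delta_{x^\star})=k_c(x^\star,\cdot)$. Using $a\ge\mu$,
\[
D(\mu)^2\le2-2b(x^\star)\le2\pair{\mu,1-k_c(x^\star,\cdot)}\le\frac2\eps\pair{\mu,c(x^\star,\cdot)}\le\frac2{\alpha\eps}(E(\mu)-\min E),
\]
and the last statement of (c) applies.
\end{proof}

\begin{remark}[The power of $t$ is optimal]
Take $\X=[0,1]$, the quadratic cost, and $V(x)=x^p$ with $p>2$. By \cite[Proposition 5.7]{HL}, the flow starting at $\delta_1$ is $\delta_{x_t}$ with $\dot x_t=-V'(x_t)$. Thus $\Delta(t)=(1+p(p-2)t)^{-p/(p-2)}$, and $p/(p-2)\to1$ as $p\to\infty$.
\end{remark}

For the entropy we measure distances with the angle
\[
\Theta(\mu,\nu)=\arccos\ip{B(\mu),B(\nu)}\in[0,\pi/2).
\]
It is bi-Lipschitz equivalent to $\mathsf d_S$, since $\|B(\mu)-B(\nu)\|=2\sin(\Theta(\mu,\nu)/2)$.

\begin{theorem}[The flow of the entropy]\label{thm:entropy}
Let $E=\KL(\cdot|\m)$ for an arbitrary $\m\in\PX$, and set
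\[
r=\frac4{\eps\sinh(\|c\|_\infty/\eps)} .
\]
\begin{enumerate}
\item \emph{Contraction.} For any two flows, $t\mapsto e^{rt}\,\Theta(\mu^1_t,\mu^2_t)$ is non-increasing.
\item \emph{Regularization and convergence.} For every flow and all $0<s\le t$,
\[
\Big\|\log\frac{\dd\mu_t}{\dd\m}\Big\|_{L^\infty(\m)}\le\frac{4\eps}{\kappa^4s}\,e^{-r(t-s)} .
\]
\item \emph{Sharpness.} For all positive values of $\eps$ and $\|c\|_\infty$, there is an example in which \textup{(a)} fails for every rate larger than $r$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the Fokker--Planck equation]
Adding $\pair{\mu,V}$ to the entropy amounts to replacing $\m$ by a multiple of $e^{-V}\m$. The rate $r$ is therefore the same for all continuous potentials, however high their barriers, and it holds even if $\supp\m$ is disconnected. In the Wasserstein geometry on $\R^n$, exponential contraction requires $V$ to be strongly convex. On the other hand $r$ is exponentially small as $\eps\to0$, and by (c) this cannot be avoided in such generality.
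\end{remark}

\section{The structure of the flow and of the scheme in the variable \texorpdfstring{$b$}{b}}\label{sec:structure}

\subsection{The flow as a variational inequality}

We first relate increments of $\mu$ to increments of $b$.

\begin{lemma}\label{lem:pair}
Let $\mu,\nu\in\PX$. If $\chi\in\CX$ and $b\chi\in\Hc$, then
\begin{equation}\label{eq:pair}
\pair{\nu-\mu,\chi}=\ip{b'-b,b\chi}+\pair{a',(b'-b)\chi}.
\end{equation}
Moreover $\|b'-b\|\le\kappa^{-1}\|\nu-\mu\|_{\TV}$.
\end{lemma}

\begin{proof}
The first term on the right equals $\pair{a'-a,b\chi}$, which gives \eqref{eq:pair}. For $\chi=(b'-b)/b$ the last term is non-negative, so $\|b'-b\|^2\le\pair{\nu-\mu,\chi}\le\kappa^{-1}\|\nu-\mu\|_{\TV}\|b'-b\|$.
\end{proof}

For $\mu\in\PX$ and $v\in\CX$, set
\[
R_\mu v=\sum_{n\ge0}K_\mu^n\big[v/b-\pair{a,v}\big].
\]
All terms have $\mu$-mean zero. By Lemma~\ref{lem:hopf} the series converges in $\CX$, uniformly for $\mu\in\PX$ and bounded $v$. Hence $(\mu,v)\mapsto R_\mu v$ is continuous on $\PX\times\CX$, and
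\begin{equation}\label{eq:R}
(\id-K_\mu)R_\mu v=v/b-\pair{a,v},\qquad\pair{\mu,R_\mu v}=0.
\end{equation}

\begin{lemma}\label{lem:R}
If $v\in\Hc$, then $bR_\mu v\in\Hc$ and, for all $\nu\in\PX$,
\[
\|R_\mu v\|_\infty\le\osc R_\mu v\le\frac2{\kappa^2}\|v\|,\qquad|\pair{\nu-\mu,R_\mu v}|\le\frac5{\kappa^3}\|v\|\,\|b'-b\| .
\]
\end{lemma}

\begin{proof}
Let $\chi=R_\mu v$. The first bound follows from \eqref{eq:R}, Lemma~\ref{lem:hopf} and $\osc(v/b)\le2\|v\|/\kappa$. By \eqref{eq:R} we have $b\chi=v-\ip{b,v}b+H_c[\chi a]$, so $\|b\chi\|\le\|v\|+\|\chi\|_\infty\le3\kappa^{-2}\|v\|$. The second bound then follows from \eqref{eq:pair} and $a'(\X)\le1/\kappa$.
\end{proof}

\begin{lemma}\label{lem:VI}
Under \textup{(C)}, a function $\xi\in\CX$ belongs to $\partial E(\mu)$ if and only if
\begin{equation}\label{eq:VI}
E(\nu)\ge E(\mu)+\pair{\nu-\mu,\xi}-\lambda\|B(\nu)-B(\mu)\|^2\qquad\text{for all }\nu\in\PX.
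\end{equation}
\end{lemma}

\begin{proof}
By (C), the quotient in \eqref{eq:subdiff} is at most $E(\nu)-E(\mu)+\lambda\|B(\nu)-B(\mu)\|^2$, which gives one implication. Conversely, \eqref{eq:VI} forces $E(\mu)<\infty$. When it is applied to $\mu+s(\nu-\mu)$, its last term is $O(s^2)$ by Lemma~\ref{lem:pair}, and \eqref{eq:subdiff} follows.
\end{proof}

\begin{proposition}\label{prop:b}
A curve $(\mu_t)$ is a Sinkhorn gradient flow if and only if $(b_t)\in H^1_{\rm loc}([0,\infty);\Hc)$ and, for a.e.\ $t$,
\begin{equation}\label{eq:xi}
\xi_t:=-\tfrac\eps2R_{\mu_t}\dot b_t\in\partial E(\mu_t).
\end{equation}
At such a time,
\begin{equation}\label{eq:bdot}
\dot b_t=-\tfrac2\eps\big(\xi_tb_t-H_c[\xi_ta_t]\big).
\end{equation}
For two flows and a.e.\ $t$,
\begin{equation}\label{eq:two}
\frac{\dd}{\dd t}\ip{b^1_t,b^2_t}=\frac2\eps\pair{b^2_ta^1_t-b^1_ta^2_t,\ \xi^1_t-\xi^2_t}.
\end{equation}
\end{proposition}

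\begin{proof}
The equivalence follows from Theorem~\ref{thm:RGSD}(b), \eqref{eq:mub} and \eqref{eq:R}. As $\|b_t\|=1$, we have $\pair{a_t,\dot b_t}=\ip{b_t,\dot b_t}=0$, so \eqref{eq:R} gives \eqref{eq:bdot}. By \eqref{eq:bdot} and the symmetry of $k_c$,
\[
\ip{\dot b^1_t,b^2_t}=\pair{a^2_t,\dot b^1_t}=\tfrac2\eps\pair{b^2_ta^1_t-b^1_ta^2_t,\xi^1_t}.
\]
Adding the same identity with the flows exchanged gives \eqref{eq:two}.
\end{proof}

\noindent We call $t$ a \emph{regular time} of a flow if $\dot b_t$ exists and \eqref{eq:xi} holds.

\subsection{Uniform linearization of the Schr\"odinger system}

In this subsection $\delta=B(\mu)-B(\nu)$ and $d=\|\delta\|$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $d\to0$ and are \emph{uniform in $\mu,\nu\in\PX$}. For functions they are meant in the supremum norm, unless stated otherwise.

\begin{proposition}\label{prop:lin}
We have $\osc(f_{\mu,\nu}-f_\mu-\eps R_\mu\delta)=o(d)$.
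\end{proposition}

\begin{proof}
Let $\phi=(f_{\mu,\nu}-f_\mu)/\eps$ and $\psi=(g_{\mu,\nu}-f_\nu)/\eps$, with the free constant chosen so that $\pair{\mu,\phi}=0$. The system \eqref{eq:schr} reads $be^{-\phi}=H_c[e^\psi a']$ and $b'e^{-\psi}=H_c[e^\phi a]$. With $h=\log(b/b')$, this is
\begin{equation}\label{eq:sys}
\phi+\log K_\nu e^\psi=h,\qquad\psi+\log K_\mu e^\phi=-h .
\end{equation}
By \eqref{eq:bounds}, $h=\delta/b+O(d^2)=O(d)$.

\medskip\noindent\emph{A priori bound.}
Lemma~\ref{lem:hopf} gives $\osc\phi\le\osc h+q\osc\psi$ and $\osc\psi\le\osc h+q\osc\phi$. Thus $\|\phi\|_\infty\le\osc\phi=O(d)$, and then $\psi=O(d)$ by the second equation of \eqref{eq:sys}. As $K_\mu$ and $K_\nu$ are Markov operators, a Taylor expansion yields
\begin{equation}\label{eq:syslin}
\phi+K_\nu\psi=\delta/b+O(d^2),\qquad\psi+K_\mu\phi=-\delta/b+O(d^2).
\end{equation}

\noindent\emph{Replacing $K_\nu$ by $K_\mu$.}
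The operator norm of $K_\nu-K_\mu$ on $\CX$ need not be small. However, the second equation of \eqref{eq:syslin} says that
\[
\psi=-w/b+O(d^2),\qquad w=\delta+H_c[\phi a],
\]
and $\|w\|=O(d)$ in $\Hc$ by \eqref{eq:bounds}. The set $\mathcal Q=\{u/\beta:u\in\mathcal U,\ \beta\in\mathcal B\}$ is compact in $\CX$. So $(\mu,\chi)\mapsto K_\mu\chi$ is uniformly continuous on $\PX\times\mathcal Q$, where $\PX$ is metrized by $d$. Since $w/b\in\|w\|\mathcal Q$, we obtain $(K_\nu-K_\mu)\psi=o(d)$.

\medskip\noindent\emph{Conclusion.}
Adding the two equations of \eqref{eq:syslin} now gives $(\id+K_\mu)(\phi+\psi)=o(d)$. The oscillation of $\phi+\psi$ is $o(d)$ by Lemma~\ref{lem:hopf}, and so is its $\mu$-mean, by integration. Therefore
\begin{equation}\label{eq:phipsi}
\psi=-\phi+o(d),\qquad(\id-K_\mu)\phi=\delta/b+o(d).
\end{equation}
Subtracting \eqref{eq:R} and using Lemma~\ref{lem:hopf} once more, $\osc(\phi-R_\mu\delta)=o(d)$.
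\end{proof}

The following consequence is not used later. It shows that the metric tensor \eqref{eq:g} approximates $S_\eps$ from both sides, which completes the estimate of \cite{LLS} mentioned in the introduction.

\begin{corollary}\label{cor:S}
We have $S_\eps(\mu,\nu)=\frac\eps2\big(\|\delta\|^2+2\pair{a,\delta R_\mu\delta}\big)+o(d^2)$.
\end{corollary}

\begin{proof}
With the notation above, $S_\eps(\mu,\nu)=\eps\pair{\mu,\phi}+\eps\pair{\nu,\psi}$. Put $u=H_c[e^\phi a]$ and $u'=H_c[e^\psi a']$. By \eqref{eq:schr} we have $\ip{u,u'}=1$, so $\|u-u'\|^2=\|u\|^2+\|u'\|^2-2$. Expanding $e^{\phi(x)+\phi(y)}$ against $k_c\cdot(a\otimes a)$ gives
\[
\|u\|^2=1+2\pair{\mu,\phi}+\pair{\mu,\phi^2}+\|H_c[\phi a]\|^2+O(d^3),
\]
and likewise for $u'$. The function $\psi/d$ lies within $O(d)$ of a fixed compact subset of $\CX$. Uniform continuity and \eqref{eq:phipsi} thus give $\pair{\nu,\psi^2}=\pair{\mu,\phi^2}+o(d^2)$, and $H_c[\psi a']=-H_c[\phi a]+o(d)$ in $\Hc$. In particular $u-u'=\delta+2H_c[\phi a]+o(d)$ in $\Hc$. Since $\|H_c[\phi a]\|^2=\pair{\mu,\phi K_\mu\phi}$, we get
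\[
\tfrac2\eps S_\eps(\mu,\nu)=\|\delta\|^2+4\pair{a,\delta\phi}-2\pair{\mu,\phi\,(\id-K_\mu)\phi}+o(d^2).
\]
We conclude with \eqref{eq:phipsi} and $\phi=R_\mu\delta+o(d)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proofs}

Condition (C) is assumed in this section, so that subgradients are characterized by \eqref{eq:VI}. We first construct a flow from the scheme. The remaining three parts are then proved for arbitrary flows.

\subsection{Convergence of the scheme and existence}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}: existence and (a)}]
Each step of \eqref{eq:SJKO} minimizes a lower semi-continuous function on a compact set, so minimizers exist. Write $b^\tau_k=B(\mu^\tau_k)$, $d_k=\|b^\tau_{k+1}-b^\tau_k\|$ and $\bar\mu^\tau_t=\mu^\tau_{\lceil t/\tau\rceil}$. Let $\hat b^\tau$ be the piecewise affine curve in $\Hc$ with $\hat b^\tau_{k\tau}=b^\tau_k$.

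\medskip\noindent\emph{Compactness.}
Comparing $\mu^\tau_{k+1}$ with $\mu^\tau_k$ and using \eqref{eq:coer}, we get $\frac\eps{4\tau}d_k^2\le E(\mu^\tau_k)-E(\mu^\tau_{k+1})$. With $A=\frac4\eps(E(\bar\mu_0)-\min E)$, this gives
\begin{equation}\label{eq:apriori}
\int_0^\infty\|\partial_t\hat b^\tau_t\|^2\dd t=\sum_k\frac{d_k^2}\tau\le A,\qquad\|\hat b^\tau_t-B(\bar\mu^\tau_t)\|\le\sup_kd_k\le\sqrt{A\tau}.
\end{equation}
The curves $\hat b^\tau$ are equicontinuous and take values in the closed convex hull of $\mathcal B$, which is compact. Along a subsequence they converge locally uniformly to some $b\in H^1_{\rm loc}([0,\infty);\Hc)$, and $\partial_t\hat b^\tau\rightharpoonup\dot b$ weakly in $L^2((0,\infty);\Hc)$. By \eqref{eq:apriori}, $b_t\in\mathcal B$ for all $t$, and $\bar\mu^\tau_t\to\mu_t:=B^{-1}(b_t)$ locally uniformly. Clearly $\mu_0=\bar\mu_0$.

\medskip\noindent\emph{The discrete inequality.}
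Minimality and \eqref{eq:gradS} show that
\[
-\frac1{2\tau}\big(f_{\mu^\tau_{k+1},\mu^\tau_k}-f_{\mu^\tau_{k+1}}\big)\in\partial E(\mu^\tau_{k+1}).
\]
Fix $\nu$ with $E(\nu)<\infty$, and let $\ell_\mu(v)=-\frac\eps2\pair{\nu-\mu,R_\mu v}$. By \eqref{eq:VI}, Proposition~\ref{prop:lin} and the bound $d_k\le\sqrt{A\tau}$, there are numbers $\omega_\tau\to0$ such that for a.e.\ $t$
\begin{equation}\label{eq:discrete}
E(\nu)\ge E(\bar\mu^\tau_t)+\ell_{\bar\mu^\tau_t}(\partial_t\hat b^\tau_t)-\lambda\|B(\nu)-B(\bar\mu^\tau_t)\|^2-\omega_\tau\|\partial_t\hat b^\tau_t\| .
\end{equation}

\noindent\emph{Passing to the limit.}
The map $(\mu,v)\mapsto\ell_\mu(v)$ is uniformly continuous on the compact set $\PX\times\mathcal U$. Hence $\ell_{\bar\mu^\tau_t}\to\ell_{\mu_t}$ in the norm of the dual of $\Hc$, locally uniformly in $t$. Integrate \eqref{eq:discrete} over a bounded interval. On the right hand side, Fatou's lemma and lower semi-continuity apply to the first term. The second pairs a strongly convergent sequence with a weakly convergent one. The third converges uniformly, and the fourth vanishes by \eqref{eq:apriori}. As the interval is arbitrary, we obtain with $\xi_t=-\frac\eps2R_{\mu_t}\dot b_t$ that
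\[
E(\nu)\ge E(\mu_t)+\pair{\nu-\mu_t,\xi_t}-\lambda\|B(\nu)-b_t\|^2
\]
for all $t$ outside a null set depending on $\nu$.

The set $\{(\nu,E(\nu)):E(\nu)<\infty\}$ is separable, being a subset of $\PX\times\R$. We discard the null sets attached to a countable dense subset of it. For the remaining times the inequality extends to all $\nu$, because its right hand side is continuous in $\nu$. By Lemma~\ref{lem:VI} and Proposition~\ref{prop:b}, $(\mu_t)$ is a flow.
\end{proof}

\subsection{Energy dissipation}

We adapt the usual proof of the chain rule for convex functionals, see \cite{Brezis} and \cite[Theorem 1.2.5]{AGS}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(b)}]
Let $\Delta(t)=E(\mu_t)-\min E$, a non-negative lower semi-continuous function. By \eqref{eq:VI} and Lemma~\ref{lem:R}, for every regular time $t$ and every $s\ge0$,
\begin{equation}\label{eq:slope}
\Delta(t)\le\Delta(s)+G(t)\|b_s-b_t\|,\qquad G(t)=\frac{5\eps}{2\kappa^3}\|\dot b_t\|+2\lambda .
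\end{equation}
Here $G\in L^2_{\rm loc}([0,\infty))$. Choosing for $s$ a regular time shows that $\Delta$ is locally integrable.

\medskip\noindent\emph{Absolute continuity.}
For $\eta>0$ and a.e.\ $t$, \eqref{eq:slope} gives
\[
\frac{|\Delta(t+\eta)-\Delta(t)|}\eta\le\big(G(t)+G(t+\eta)\big)\,\frac1\eta\int_t^{t+\eta}\|\dot b_u\|\,\dd u .
\]
As $\eta\to0$, the right hand side converges in $L^1_{\rm loc}([0,\infty))$ to $2G\|\dot b\|$. This function therefore dominates the distributional derivative of $\Delta$, and $\Delta$ coincides a.e.\ with a function $\tilde\Delta$ which is locally absolutely continuous on $[0,\infty)$. Lower semi-continuity gives $\Delta\le\tilde\Delta$ everywhere. Conversely, for any $s\ge0$, averaging \eqref{eq:slope} in $t$ gives
\[
\frac1\eta\int_s^{s+\eta}\tilde\Delta(t)\,\dd t\le\Delta(s)+\|G\|_{L^2(s,s+\eta)}\|\dot b\|_{L^2((s,s+\eta);\Hc)} .
\]
Letting $\eta\to0$ yields $\tilde\Delta(s)\le\Delta(s)$. Thus $\Delta=\tilde\Delta$.

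\medskip\noindent\emph{The derivative.}
Let $t>0$ be a regular time at which $\Delta$ is differentiable. We apply \eqref{eq:pair} with $\chi=\xi_t$. Using the weak-$*$ continuity of $s\mapsto a_s$, then \eqref{eq:bdot} and \eqref{eq:g},
\begin{align*}
\lim_{s\to t}\frac{\pair{\mu_s-\mu_t,\xi_t}}{s-t}&=\ip{\dot b_t,b_t\xi_t}+\pair{a_t,\dot b_t\xi_t}\\
&=-\frac\eps2\|\dot b_t\|^2+2\pair{a_t,\dot b_t\xi_t}=-\mathbf g_{\mu_t}(\dot\mu_t,\dot\mu_t).
\end{align*}
By \eqref{eq:VI}, the function $s\mapsto\Delta(s)-\pair{\mu_s-\mu_t,\xi_t}+\lambda\|b_s-b_t\|^2$ is minimal at $s=t$. Its derivative vanishes there, which is the claimed equality. Finally $\Delta$ is non-increasing and non-negative, so $\Delta'$ is integrable on the whole half-line.
\end{proof}

\subsection{Long term behavior}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(c)}]
By (b) and \eqref{eq:g},
\begin{equation}\label{eq:diss}
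\Delta'(t)\le-\tfrac\eps2\|\dot b_t\|^2\qquad\text{for a.e. }t,
\end{equation}
so $\dot b\in L^2((0,\infty);\Hc)$. Suppose that $\mu_{t_n}\to\mu_\infty$ with $t_n\to\infty$. We can pick regular times $s_n\in[t_n,t_n+1]$ with $\|\dot b_{s_n}\|\to0$, and we have $\|b_{s_n}-b_{t_n}\|\to0$. By Lemma~\ref{lem:R}, $\xi_{s_n}\to0$ uniformly. Lower semi-continuity lets us pass to the limit in \eqref{eq:VI}, which gives $0\in\partial E(\mu_\infty)$.

Now let $E$ be convex. For every minimizer $\nu$, \eqref{eq:VI} gives $\Delta(t)\le\pair{\mu_t-\nu,\xi_t}$. The two bounds of Lemma~\ref{lem:R} yield
\[
\Delta(t)\le\frac\eps{\kappa^2}\|\dot b_t\|,\qquad\Delta(t)\le\frac{5\eps}{2\kappa^3}D(\mu_t)\|\dot b_t\| .
\]
If $\Delta$ vanishes at some time, it stays zero afterwards. As long as it is positive, \eqref{eq:diss} gives
\[
\Big(\frac1\Delta\Big)'\ge\frac{\kappa^4}{2\eps},\qquad\Big(\frac1\Delta\Big)'\ge\frac{2\kappa^6}{25\,\eps\,D(\mu_t)^2}.
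\]
The first inequality integrates to $\Delta(t)\le2\eps/(\kappa^4t)$. All accumulation points are then minimizers, so $D(\mu_t)\to0$ by compactness, and the second inequality gives $t\Delta(t)\to0$. Under the growth condition, the second inequality becomes $\Delta'\le-\frac{2\alpha\kappa^6}{25\eps}\Delta$.
\end{proof}

\subsection{Uniqueness and stability}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(d)}]
By (b), both energies stay at most $M$. Fix a time which is regular for both flows, omit it from the notation, and write the index of the flow as a subscript. Let $d=\|b_1-b_2\|$ and $z=\ip{b_1,b_2}=\pair{a_1,b_2}\in[\kappa,1]$, so that $d^2=2-2z$. Consider the probability measures
\[
\nu_1=\frac{b_2a_1}z=(1+h_1)\mu_1,\qquad\nu_2=\frac{b_1a_2}z=(1+h_2)\mu_2,
\]
where $h_1=(b_2-zb_1)/(zb_1)$ and $h_2=(b_1-zb_2)/(zb_2)$. Identity \eqref{eq:two} reads
\begin{equation}\label{eq:d2}
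\frac{\dd}{\dd t}d^2=-\frac{4z}\eps\pair{\nu_1-\nu_2,\xi_1-\xi_2}.
\end{equation}
We have $\pair{\mu_i,h_i}=0$, and $\kappa\le1+h_i\le\kappa^{-2}$ by \eqref{eq:bounds}. So $I_{h_i}$ contains $1$, as well as a neighborhood of $0$. Since $\|b_2-zb_1\|^2=\|b_1-zb_2\|^2=1-z^2\le d^2$, we also have $\|h_i\|_\infty\le d/\kappa^2$.

\medskip\noindent\emph{Upper bound on $E(\nu_1)$.}
Let $F$ be the concave function given by (R) for $\mu_1$ and $h_1$. For small $s>0$ we have $F(1)-F(0)\le(F(0)-F(-s))/s$. By \eqref{eq:subdiff} in the direction $-h_1\mu_1$, the upper limit of this quotient as $s\downarrow0$ is at most $\pair{h_1\mu_1,\xi_1}$. Therefore
\[
E(\nu_1)\le E(\mu_1)+\pair{\nu_1-\mu_1,\xi_1}+\Lambda_M\kappa^{-4}d^2 .
\]

\noindent\emph{Lower bound on $E(\nu_2)$.}
By Lemma~\ref{lem:pair}, $\|B(\nu_2)-b_1\|\le\kappa^{-1}\|h_2\|_\infty+d\le2d/\kappa^3$. Thus \eqref{eq:VI} gives
\[
E(\nu_2)\ge E(\mu_1)+\pair{\nu_2-\mu_1,\xi_1}-4\lambda\kappa^{-6}d^2 .
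\]

\noindent\emph{Conclusion.}
Both $E(\nu_1)$ and $E(\nu_2)$ are finite by (R). Subtracting the two bounds,
\[
\pair{\nu_1-\nu_2,\xi_1}\ge E(\nu_1)-E(\nu_2)-\tfrac{\eps\gamma}4d^2 .
\]
When we add the same inequality with the indices exchanged, the energies cancel, and $\pair{\nu_1-\nu_2,\xi_1-\xi_2}\ge-\frac{\eps\gamma}2d^2$. By \eqref{eq:d2} and $z\le1$, we get $\frac{\dd}{\dd t}d^2\le2\gamma d^2$ a.e. This proves the monotonicity, hence uniqueness. All limits in (a) then coincide, so the whole family converges.
\end{proof}

\section{The flow of the entropy}\label{sec:entropy}

Here $E=\KL(\cdot|\m)$. We integrate an infinitesimal estimate along a curve joining the two flows, in the spirit of \cite{OW}. The curve is the great circle of the unit sphere of $\Hc$, which serves in \cite{LLS} as an approximate geodesic. Note that
\[
\frac2\eps\cdot\frac{1-q^2}q=\frac{8\kappa}{\eps(1-\kappa^2)}=r .
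\]

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:entropy}(a)}]
Fix a time which is regular for both flows and at which $\Theta=\Theta(\mu_1,\mu_2)>0$, with the same conventions as in the previous proof. By \eqref{eq:VI}, $\mu_i$ minimizes $\KL(\cdot|\m)-\pair{\cdot,\xi_i}$, so
\begin{equation}\label{eq:gibbs}
\mu_i=Z_i^{-1}e^{\xi_i}\m,\qquad Z_i=\pair{\m,e^{\xi_i}} .
\end{equation}
Hence $a_i=u_i\m$, where $u_i=e^{\xi_i}/(Z_ib_i)$ is continuous and positive on $\X$. For $s\in[0,\Theta]$, define the positive functions
\[
\alpha_s=\frac{\sin(s)\,u_1+\sin(\Theta-s)\,u_2}{\sin\Theta},\qquad\beta_s=H_c[\alpha_s\m]=\frac{\sin(s)\,b_1+\sin(\Theta-s)\,b_2}{\sin\Theta}.
\]
The curve $(\beta_s)$ is the great circle from $b_2$ to $b_1$, run at unit speed. By Theorem~\ref{thm:RGSD}(a), $\beta_s=B(\pi_s)$ for the probability measure $\pi_s=\alpha_s\beta_s\m$.

\medskip\noindent\emph{The Wronskian.}
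Since $\partial_s^2\alpha_s=-\alpha_s$ and $\partial_s^2\beta_s=-\beta_s$ pointwise, the measure
\[
\sigma=(\beta_s\,\partial_s\alpha_s-\alpha_s\,\partial_s\beta_s)\,\m
\]
does not depend on $s$. Evaluating at $s=0$ gives $\sigma=(b_2a_1-b_1a_2)/\sin\Theta$, which has total mass zero. Put $\zeta_s=\partial_s\alpha_s/\alpha_s$ and $K_s=K_{\pi_s}$. Then $\partial_s\beta_s/\beta_s=K_s\zeta_s$, and so
\[
\sigma=(\zeta_s-K_s\zeta_s)\,\pi_s,\qquad\partial_s\log(\alpha_s\beta_s)=\zeta_s+K_s\zeta_s .
\]
Up to an additive constant, $\xi_1-\xi_2$ equals $\log(\alpha_\Theta\beta_\Theta)-\log(\alpha_0\beta_0)$. The function $t\mapsto\Theta$ is locally absolutely continuous, and \eqref{eq:two} reads $\frac{\dd}{\dd t}\cos\Theta=\frac2\eps\sin\Theta\,\pair{\sigma,\xi_1-\xi_2}$. We obtain the exact formula
\begin{equation}\label{eq:exact}
\frac{\dd\Theta}{\dd t}=-\frac2\eps\int_0^\Theta\pair{\pi_s,\ \zeta_s^2-(K_s\zeta_s)^2}\,\dd s .
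\end{equation}

\noindent\emph{The spectral bound.}
We have
\[
\pair{\pi_s,\zeta_s}=\ip{\partial_s\beta_s,\beta_s}=0,\qquad\pair{\pi_s,\zeta_sK_s\zeta_s}=\|\partial_s\beta_s\|^2=1 .
\]
For $x\in[0,q]$ there holds $1-x^2\ge\frac{1-q^2}qx$. By Lemma~\ref{lem:hopf} and the spectral theorem in $L^2(\pi_s)$, the integrand in \eqref{eq:exact} is at least $(1-q^2)/q$. Thus $\dot\Theta\le-r\Theta$ a.e.\ on $\{\Theta>0\}$. As $\dot\Theta=0$ a.e.\ on $\{\Theta=0\}$, the result follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:entropy}(b)}]
As in \cite[Corollary 4.4]{HL}, we compare the flow with its shift by $\eta>0$, divide by $\eta$, and let $\eta\to0$. By (a), $e^{rt}\|\dot b_t\|$ is non-increasing on the set of regular times. For a regular time $t\ge s$, \eqref{eq:diss} and Theorem~\ref{thm:main}(c) give
\[
\frac s2\,e^{2r(t-s)}\|\dot b_t\|^2\le\int_{s/2}^s\|\dot b_u\|^2\dd u\le\frac2\eps\Delta(s/2)\le\frac8{\kappa^4s}.
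\]
The density in \eqref{eq:gibbs} has $\m$-mean $1$, so its logarithm takes both non-negative and non-positive values. By Lemma~\ref{lem:R}, this logarithm is bounded in absolute value by
\[
\osc\xi_t\le\frac\eps{\kappa^2}\|\dot b_t\|\le\frac{4\eps}{\kappa^4s}e^{-r(t-s)} .
\]
Any $t\ge s$ is a decreasing limit of regular times, and the sets $\{\mu:e^{-L}\m\le\mu\le e^L\m\}$ are weak-$*$ closed. The bound therefore holds for all $t\ge s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:entropy}(c)}]
Let $\X$ have two points, let $c$ vanish on the diagonal and take the prescribed value off it, and let $\m$ be uniform. The matrix $k_c$ is positive definite and invertible, so the standing assumptions hold. Moreover
\[
K_\m=\frac1{1+\kappa}\begin{pmatrix}1&\kappa\\\kappa&1\end{pmatrix}
\]
has eigenvalues $1$ and $q$. Take the constant flow $\mu^2_t=\m$, and $\mu^1_0\ne\m$ close to $\m$. The functions of mean zero form a line. Hence the integrand in \eqref{eq:exact} equals $(1-q_s^2)/q_s$, where $q_s=\operatorname{tr}K_s-1$ is the second eigenvalue of $K_s$. As $\Theta\to0$ we have $q_s\to q$ uniformly in $s$, so $\dot\Theta=-(r+o(1))\Theta$. This excludes every rate larger than $r$.
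\end{proof}

\begin{remark}[Initial data of infinite entropy]
The measures of finite entropy are dense in $\mathcal P(\supp\m)$. By (a), the flow extends uniquely by continuity to all initial data in this set. The bound (b) does not involve the initial datum, so it passes to the limit. For instance, a Dirac mass in $\supp\m$ has at every positive time a density bounded above and away from zero.
\end{remark}

\section{Conclusion and outlook}

The skew-symmetric structure found in \cite{HL} is special to potential energies, but well-posedness is not. Convexity along mixtures is enough to construct the flow from \eqref{eq:SJKO} and to control its long term behavior, and a bound on the energy under reweighting gives uniqueness. We leave three questions open.

\emph{Uniqueness without (R).} Condition (R) fails in general for a hard constraint $\mu\le L\m$. For such energies we prove existence, the energy equality and the rate $o(1/t)$, but we do not know whether the flow is unique.

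\emph{A rate in $\tau$.} The remainder in Proposition~\ref{prop:lin} comes from a compactness argument, so our proof gives no explicit order of convergence for the scheme.

\emph{Small $\eps$.} Our constants degenerate as $\eps\to0$. It would be interesting to know whether, for the quadratic cost and a strongly log-concave $\m$, the entropy decays at a rate independent of $\eps$.

\appendix
\section{Energies satisfying (C) and (R)}\label{app}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:examples}}]
All the listed energies are lower semi-continuous \cite[Chapter 7]{San}, hence bounded below. Condition (C) is clearly stable under sums. So is (R), because each summand is bounded above on the sublevel sets of the sum.

\medskip\noindent(a) The energy is affine. If $E(\mu)<\infty$ then $V\in L^1(\mu)$, so $s\mapsto E((1+sh)\mu)$ is finite and affine on $I_h$.

\medskip\noindent(b) The energy is convex. Choose $n$ with $2^n\ge\kappa^{-2}$. For $0\le y\le\kappa^{-2}$, convexity and the doubling bound give $U(y\rho)\le\max(U(0),U(2^n\rho))\le C_1(1+U(\rho))$. This proves finiteness on $I_h$. For $\rho>0$, $x\in\X$, $s\in I_h$ and $y=1+sh(x)$,
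\[
\partial_s^2\,U((1+sh(x))\rho)=\frac{h(x)^2}{y^2}\,(y\rho)^2U''(y\rho)\le2C_2\|h\|_\infty^2(1+U(\rho)),
\]
where $C_2$ depends only on $U$ and $\kappa$. So $s\mapsto U((1+sh(x))\rho)-C_2s^2\|h\|^2_\infty(1+U(\rho))$ is concave on $I_h$, and this is also true for $\rho=0$. Taking $\rho=\frac{\dd\mu}{\dd\m}(x)$ and integrating against $\m$ gives (R) with $\Lambda_M=C_2(1+|M|)$. The entropy corresponds to $U(\rho)=\rho\log\rho-\rho+1$.

\medskip\noindent(c) Along $s\mapsto(1+sh)\mu$ the energy is a polynomial of degree at most $2$, in which the coefficient of $s^2$ is at most $\|W\|_\infty\|h\|_\infty^2$. Thus (R) holds for every continuous $W$, and (C) is the assumption.

\medskip\noindent(d) Condition (R) follows from the two previous cases. For (C), let $\mu,\nu$ have finite entropy, and put $\sigma=\nu-\mu$, $\mu_s=\mu+s\sigma$ and $d=\|b'-b\|$. By Pinsker's inequality,
\begin{align*}
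(1-s)E(\mu)+sE(\nu)-E(\mu_s)&=(1-s)\KL(\mu|\mu_s)+s\KL(\nu|\mu_s)+s(1-s)\iint W\dd\sigma\,\dd\sigma\\
&\ge s(1-s)\Big(\tfrac12\|\sigma\|_{\TV}^2+\iint W\dd\sigma\,\dd\sigma\Big).
\end{align*}
We bound the last integral by an interpolation argument of Ehrling type. The set $\{\beta\,W(x,\cdot):\beta\in\mathcal B,\ x\in\X\}$ is compact in $\CX$. By universality it is covered by finitely many balls of radius $\kappa/4$ with centers $w_j\in\Hc$. For each $x$ there is thus an index $j$ with $\|W(x,\cdot)-w_j/b\|_\infty\le1/4$. By \eqref{eq:pair} and \eqref{eq:bounds},
\[
|\pair{\sigma,w_j/b}|\le Ld,\qquad L=(1+\kappa^{-2})\max_j\|w_j\|,
\]
and $L$ does not depend on $\mu$ or $\nu$. Therefore
\[
\Big|\iint W\dd\sigma\,\dd\sigma\Big|\le\|\sigma\|_{\TV}\Big(\tfrac14\|\sigma\|_{\TV}+Ld\Big)\le\tfrac12\|\sigma\|_{\TV}^2+L^2d^2,
\]
and (C) holds with $\lambda=L^2$.
\end{proof}

\begin{thebibliography}{99}\small

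\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem{ASS} P.-C. Aubin-Frankowski, G. E. Sodini, and U. Stefanelli. Evolution variational inequalities with general costs. Preprint, 2025.

\bibitem{BC} A. Baradat and S. Cherf. A convergence rate for the entropic JKO scheme. arXiv:2604.08283, 2026.

\bibitem{BHS} A. Baradat, A. Hraivoronska, and F. Santambrogio. Using Sinkhorn in the JKO scheme adds linear diffusion. arXiv:2502.12666, 2025.

\bibitem{Birkhoff} G. Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.}, 85, 1957.

\bibitem{Brezis} H. Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{Bruck} R. E. Bruck. Asymptotic convergence of nonlinear contraction semigroups in Hilbert space. \emph{J. Funct. Anal.}, 18, 1975.

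\bibitem{CCL} G. Carlier, L. Chizat, and M. Laborde. Displacement smoothness of entropic optimal transport. \emph{ESAIM Control Optim. Calc. Var.}, 30, 2024.

\bibitem{CDPS} G. Carlier, V. Duval, G. Peyr\'e, and B. Schmitzer. Convergence of entropic schemes for optimal transport and gradient flows. \emph{SIAM J. Math. Anal.}, 49, 2017.

\bibitem{Feydy} J. Feydy, T. S\'ejourn\'e, F.-X. Vialard, S.-i. Amari, A. Trouv\'e, and G. Peyr\'e. Interpolating between optimal transport and MMD using Sinkhorn divergences. In \emph{AISTATS}, 2019.

\bibitem{GPC} A. Genevay, G. Peyr\'e, and M. Cuturi. Learning generative models with Sinkhorn divergences. In \emph{AISTATS}, 2018.

\bibitem{HLac} M. Hardion and T. Lacombe. The Wasserstein gradient flow of the Sinkhorn divergence between Gaussian distributions. arXiv:2602.10726, 2026.

\bibitem{HL} M. Hardion and H. Lavenant. Gradient flows of potential energies in the geometry of Sinkhorn divergences. arXiv:2511.14278, 2025.

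\bibitem{Hopf} E. Hopf. An inequality for positive linear integral operators. \emph{J. Math. Mech.}, 12, 1963.

\bibitem{JKO} R. Jordan, D. Kinderlehrer, and F. Otto. The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29, 1998.

\bibitem{RGSD} H. Lavenant, J. Luckhardt, G. Mordant, B. Schmitzer, and L. Tamanini. The Riemannian geometry of Sinkhorn divergences. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 43:1079--1144, 2026. arXiv:2405.04987.

\bibitem{LLS} H. Lavenant, J. Luckhardt, and B. Schmitzer. Approximation and computation of the geodesic Sinkhorn distance. arXiv:2610.02007, 2026.

\bibitem{MX} G. Mordant and L. Xu. Convergence of the Sinkhorn Riemannian metric for finitely supported measures. arXiv:2609.14651, 2026.

\bibitem{Navas} P. Navas. The information geometry of the Sinkhorn divergence on a Hilbert manifold. arXiv:2610.39850, 2026.

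\bibitem{OW} F. Otto and M. Westdickenberg. Eulerian calculus for the contraction in the Wasserstein distance. \emph{SIAM J. Math. Anal.}, 37, 2005.

\bibitem{Peyre} G. Peyr\'e. Entropic approximation of Wasserstein gradient flows. \emph{SIAM J. Imaging Sci.}, 8, 2015.

\bibitem{SGM} T. L. Saidi, F. Gunsilius, and G. Mena. Second-order Sinkhorn geometry and $\sqrt n$-inference. arXiv:2610.36488, 2026.

\bibitem{San} F. Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\end{thebibliography}

\end{document}
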